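\documentclass[aps,preprint,nofootinbib,amsmath,amssymb,12pt]{revtex4}
\usepackage{bm,amsmath,amssymb}

\begin{document}

\title{ {\Large
Hawking radiation from squashed Kaluza-Klein black holes
to all orders in a generalized uncertainty principle
} \\ }
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum to all orders the corrections which a generalized uncertainty principle induces
in the tunneling rate of scalar particles and fermions
from the five-dimensional charged static squashed Kaluza-Klein black hole.
For massive charged particles with angular momenta, we show that the horizon pole opens into a branch cut
and that the sum equals the penetration integral through a forbidden shell outside the horizon.
For massless neutral s-waves, we find the exact radius of convergence
and closed forms in the four and five-dimensional limits.
Near extremality, where the first-order temperature diverges,
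the exact temperature at fixed energy vanishes as the square root of the surface gravity for scalar particles
and as its cube root for fermions.
For the uncharged black hole, we also sum the s-wave series
for an arbitrary analytic dispersion relation in the static frame.
The ratio of the modified temperature to the Hawking temperature then lies between
the extreme values of the harmonic mean of the phase and group velocities,
whatever the black hole mass and the size of the extra dimension.
Consequently, the zero-temperature remnant found at first order does not survive the summation,
and no choice of the higher-order terms in this class restores it.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A black hole emits thermal radiation at a temperature fixed by its surface gravity \cite{Hawking}.
One of the shortest routes to this temperature is the tunneling method
\cite{Parikh,Srinivasan,Angheben,Kerner,Vanzo}.
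In its Hamilton-Jacobi version, the radial momentum of a particle has a pole at the horizon.
The residue gives an imaginary part to the action,
and the temperature is read off from the ratio of the emission and the absorption probabilities.

A minimal length is often modeled by a generalized uncertainty principle
with a deformation parameter $\beta$ \cite{Kempf,Hossenfelder},
and it has been argued that such a principle stops the evaporation and leaves a remnant \cite{Adler}.
The deformed wave equations have been combined with the tunneling method for many black holes
\cite{ChenJCAP,ChenReview,WangScalar,Feng}.
These calculations, including recent ones \cite{Sucu}, are carried out to first order in $\beta$.

Squashed Kaluza-Klein black holes \cite{Dobiasch,Gibbons,Ishihara} are a useful testing ground,
since they interpolate between five-dimensional and effectively four-dimensional black holes.
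For the charged static solution, Matsuno \cite{Matsuno} derived the temperature
$T = T_\text{KK} ( 1 - \beta \Xi ) + O ( \beta^2 )$ for scalar particles and fermions,
where $T_\text{KK}$ is the undeformed temperature.
From the maximum and the zero of this expression he inferred a phase transition,
a stable remnant and a divergent sparsity of the radiation.
However, the zero lies where the correction is as large as the leading term,
and the expression diverges in the extremal limit.
The higher orders are needed to decide what happens in both regimes.

The closest work beyond first order is that of Tao, Wang and Yang \cite{Tao}.
For a modified dispersion relation in the static frame, they obtained the correction
for massive charged particles at order $m_p^{-2}$, where $m_p$ is the Planck mass,
and a formal series of residues to all orders for massless neutral particles.
Under an assumption on the singularities of the radial momentum,
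they enlarged the contour around the horizon and estimated that the series applies below the deformation scale.
In a related first-order model, Mu, Wang and Yang \cite{Mu} found no remnant,
and pointed out that higher-order terms might produce one.
Dispersion in a freely falling frame is a different problem with a large literature
\cite{Schutzhold,Finazzi,WangFree,DelPorro}, to which we refer below for comparison.
As far as we know, the static-frame series has not been summed,
and its exact domain of convergence has not been found.

In this paper, we sum this series in the squashed Kaluza-Klein spacetime.
The main results are the exact temperature \eqref{exactT} for massive charged particles with angular momenta,
the convergence criterion \eqref{radius}, the near-extremal law \eqref{extremal},
and the formula \eqref{generalT} with the bound \eqref{bound}.
The last two hold for the uncharged black hole with arbitrary higher-order terms in the dispersion relation.
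We use the same tunneling prescription as the references \cite{Matsuno,Tao},
namely the leading Wentzel-Kramers-Brillouin approximation on a fixed background,
and the word ``exact'' always means exact in $\beta$ within this prescription.

The section \ref{sec:kkbh} collects the properties of the geometry that we need.
In the section \ref{sec:allorders}, we sum the series for scalar particles and fermions and examine its limits.
In the section \ref{sec:general}, we treat arbitrary higher-order corrections and discuss the evaporation.
We conclude in the section \ref{sec:summary}.

\section{Squashed Kaluza-Klein black holes}
\label{sec:kkbh}

We set $\hbar = c = k_B = 1$, so that the four-dimensional gravitational constant is $G_4 = m_p^{-2}$.
The charged static solution of the five-dimensional Einstein-Maxwell theory found in the reference \cite{Ishihara} is
\begin{align}
 & ds^2 = -F dt^2 + \frac{K^2}{F} d\rho^2 + \rho^2 K^2 \left( d\theta^2 + \sin^2 \theta d\phi^2 \right)
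 + \frac{r_\infty^2}{4K^2} \left( d\psi + \cos \theta d\phi \right)^2 ,
\label{met}
\\
 & F = \left( 1 - \frac{\rho_+}{\rho} \right) \left( 1 - \frac{\rho_-}{\rho} \right) , \qquad
 K^2 = 1 + \frac{\rho_0}{\rho} , \qquad
 A_t = \pm \frac{\sqrt{3 \rho_+ \rho_-}}{2 \rho} .
\end{align}
Here $r_\infty = 2 \sqrt{(\rho_+ + \rho_0)(\rho_- + \rho_0)}$ is the asymptotic size of the extra dimension,
and $\rho_\pm = G_4 ( M \pm \sqrt{M^2 - Q^2} )$ in terms of the Komar mass $M$ and the charge $Q$.
We assume $\rho_+ > \rho_- \geq 0$ and $\rho_- + \rho_0 > 0$, and define
\begin{align}
 \delta = \rho_+ - \rho_- , \qquad
 \epsilon = \frac{\delta^2}{4 \rho_+ \rho_-} = \frac{M^2 - Q^2}{Q^2} ,
\end{align}
with $\epsilon = \infty$ for $Q = 0$.
A subscript $+$ on a function denotes its value at $\rho_+$, and $A_+ = A_t (\rho_+)$.

Since $F$ increases from $0$ to $1$ outside the horizon, we may use it as the radial coordinate:
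\begin{align}
 \rho (F) = \frac{\rho_+ + \rho_- + D}{2 (1 - F)} , \qquad D = \delta \sqrt{1 + F / \epsilon} .
\label{rhoF}
\end{align}
The redshifted acceleration of a static observer is $\kappa (\rho) = (dF/d\rho) / (2K)$,
which equals the surface gravity at the horizon.
A central role is played by the function
\begin{align}
 w (F) = K \frac{d\rho}{dF} = \frac{1}{2 \kappa} = \frac{\rho^2 K}{D} = \sum_{k=0}^\infty w_k F^k .
\label{w}
\end{align}
Its first two coefficients are given by
\begin{align}
 \frac{1}{4 \pi w_0} = T_\text{KK} = \frac{\delta}{4 \pi \rho_+ \sqrt{\rho_+ (\rho_+ + \rho_0)}} , \qquad
 \frac{w_1}{w_0} = \frac{\rho_+ \left[ 4 \rho_+ (\rho_+ - 2 \rho_-) + \rho_0 (3 \rho_+ - 7 \rho_-) \right]}
 {2 (\rho_+ + \rho_0) \delta^2} .
\label{w01}
\end{align}

The radius of convergence of the series \eqref{w} is exactly $\min (1, \epsilon)$.
Indeed, in the disc $|F| < \min (1, \epsilon)$ we have $\text{Re}\, D > 0$,
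so that $D$ and $\rho$ are analytic and nonzero.
A zero of $K^2$ would require $\rho = - \rho_0$ and hence the real positive value $F = r_\infty^2 / (4 \rho_0^2)$,
whereas $K^2 > 0$ for $0 \leq F < 1$.
Thus $w$ is analytic in the disc.
On the other hand,
\begin{align}
 w = \frac{\rho_+ + \rho_-}{(1 - F)^2} + O \left( \frac{1}{1 - F} \right) \qquad \text{as} \quad F \to 1 .
\label{winf}
\end{align}
For $Q \neq 0$, $w$ is also unbounded as $F \to - \epsilon$,
because $D \to 0$ while $\rho \to 2 \rho_+ \rho_- / (\rho_+ + \rho_-) > \rho_-$, where $K \neq 0$.

\section{Tunneling of scalar particles and fermions to all orders}
\label{sec:allorders}

\subsection{Deformed Hamilton-Jacobi equations}

We start from the uncertainty relation $\Delta x \Delta p \geq [ 1 + \beta (\Delta p)^2 ] / 2$
with $\beta = \beta_0 / m_p^2 > 0$.
For a particle of mass $m$ and charge $e$, we take the action
$I = - \omega t + R (\rho) + \Theta (\theta) + J \phi + L \psi$,
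with the separation constant
$\lambda = (d\Theta / d\theta)^2 + (J - L \cos \theta)^2 / \sin^2 \theta \geq 0$.
We write
\begin{align}
 & \hat\omega = \omega - e A_t , \qquad E^2 = \frac{\hat\omega^2}{F} ,
\\
 & \sigma = \frac{F}{K^2} \left( \frac{dR}{d\rho} \right)^2 + V , \qquad
 V = m^2 + \frac{\lambda}{\rho^2 K^2} + \frac{4 K^2 L^2}{r_\infty^2} ,
\end{align}
where $E$ is the energy measured by a static observer.
We assume $\omega > 0$ and $\hat\omega_+ > 0$.
The deformed Hamilton-Jacobi equations are
\begin{align}
 E^2 = \sigma (1 - 2 \beta \sigma) \quad \text{(scalar particles)} , \qquad
 E^2 = \sigma (1 - \beta \sigma)^2 \quad \text{(fermions)} .
\label{hj}
\end{align}
The first is the equation derived from the deformed Klein-Gordon equation in the reference \cite{Matsuno}.
For $m = e = \lambda = 0$ and any $L$, the second is the sextic equation derived there from the deformed Dirac equation.
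For massive or charged fermions, we let $m$ and $e$ enter only through $\sigma$ and the gauge invariant energy $\hat\omega$.
This is the coupling used in the reference \cite{Tao}, and it differs from the one in the reference \cite{Matsuno}.

The two equations can be solved together.
Let $n = 2$ for scalar particles and $n = 3$ for fermions, and define
\begin{align}
 \omega_c^2 = \frac{n^2 - 1}{6 n^2 \beta} , \qquad \gamma = \frac{n - 1}{2n} .
\end{align}
Thus $(\beta \omega_c^2, \gamma) = (1/8, 1/4)$ for scalar particles and $(4/27, 1/3)$ for fermions.
By the double and the triple angle formulas, the equations \eqref{hj} are satisfied by
$E = \omega_c \sin \chi$ and $\sqrt{\sigma} = n \omega_c \sin (\chi / n)$.
Hence the solution which tends to $\sigma = E^2$ as $\beta \to 0$ is
\begin{align}
 \sigma = E^2 g \left( E^2 / \omega_c^2 \right)^2 , \qquad
 g (x) = \frac{n \sin (\chi / n)}{\sin \chi} = {}_2F_1 \left( \gamma, 1 - \gamma ; \tfrac{3}{2} ; x \right) ,
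\label{g}
\end{align}
where $x = \sin^2 \chi$ and $| \text{Re}\, \chi | < \pi / 2$.
The last equality is a standard identity \cite{DLMF}.
We see that $\omega_c$ is the largest local energy at which this branch has a real momentum.

The map $\chi \mapsto \sin^2 \chi$ sends the strip onto the $x$-plane cut along $[1, \infty)$
and identifies only $\chi$ with $- \chi$.
Therefore $g$ is analytic and nonzero in the cut plane, is continuous up to each side of the cut,
and satisfies $g(0) = 1$ and $g = O ( |x|^{- \gamma} )$ at infinity.
The upper side of the cut is $\chi = \pi / 2 + i \tau$ with $\tau > 0$.
There $\sigma$ takes the value
\begin{align}
 \sigma_* = n^2 \omega_c^2 \sin^2 \left( \frac{\pi}{2n} + \frac{i \tau}{n} \right) , \qquad
 \cosh \tau = \frac{E}{\omega_c} ,
\label{sigmastar}
\end{align}
whose imaginary part $(n^2 \omega_c^2 / 2) \sin (\pi / n) \sinh (2 \tau / n)$ is positive.
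For scalar particles, $\sigma_* = ( 1 + i \sqrt{8 \beta E^2 - 1} ) / (4 \beta)$.
We denote the value at $\tau = 0$ by $\sigma_c$.

Since $g$ decays at infinity, Cauchy's formula gives
$g (x) = \pi^{-1} \int_1^\infty dx' \, \text{Im}\, g (x' + i0) / (x' - x)$.
With $x' = 1 / s$, this becomes
\begin{align}
 & g (x) = \int_0^1 \frac{\mu (s) \, ds}{1 - x s} ,
\label{stieltjes}
\\
 & \mu (s) = \frac{\text{Im}\, g (s^{-1} + i0)}{\pi s}
 = \frac{n}{\pi \sqrt{s}} \cos \frac{\pi}{2n} \,
 \sinh \left( \frac{1}{n} \, \text{arccosh} \frac{1}{\sqrt{s}} \right) .
\label{mu}
\end{align}
As $g (0) = 1$, the function $\mu$ is a probability density on $(0,1)$.
Up to a rescaling, it is one of the Raney densities known in combinatorics \cite{Raney}.
From $2 \sinh (\tau / n) \leq e^{\tau / n} \leq (2 \cosh \tau)^{1/n}$ we have
\begin{align}
 0 < \mu (s) \leq c_n s^{\gamma - 1} , \qquad
 \lim_{s \to 0} s^{1 - \gamma} \mu (s) = c_n = \frac{2^{1/n} n}{2 \pi} \cos \frac{\pi}{2n} .
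\label{mubound}
\end{align}

\subsection{Derivation of exact Hawking temperature}

The radial momentum of the outgoing particle is
\begin{align}
 P = \frac{dR_\text{out}}{d\rho}
 = \frac{K \hat\omega}{F} \, g \left( \frac{E^2}{\omega_c^2} \right) \sqrt{1 - \frac{V}{\sigma}}
 = \sum_{k=0}^\infty \beta^k P_k (\rho) ,
\label{P}
\end{align}
and $R_\text{in} = - R_\text{out}$.
The tunneling prescription \cite{Matsuno,Tao} assigns $\pi i$ times the residue at the horizon to each order,
and defines the temperature of a mode by its Boltzmann factor:
\begin{align}
 \text{Im}\, R_\text{out} = \pi \sum_{k=0}^\infty \beta^k \, \underset{\rho = \rho_+}{\text{Res}} P_k , \qquad
 \Gamma = \exp \left( - 4 \, \text{Im}\, R_\text{out} \right) = \exp \left( - \frac{\hat\omega_+}{T} \right) .
\label{prescription}
\end{align}
We evaluate this series in three steps.

First, we show that it converges for small $\beta$.
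The function $\xi = 1 / E^2 = F / \hat\omega^2$ has a simple zero at $\rho_+$ with a positive derivative,
so it is a conformal coordinate near the horizon.
We choose a disc $| \xi | \leq \xi_0$ and a constant $V_0 > 0$ such that
$\rho$, $K$, $\hat\omega^{\pm 1}$ and $V$ are analytic on the disc, $|V| \leq V_0$ there, and $\xi_0 V_0 \leq 1/4$.
We put $b = \omega_c^{-2} = 6 n^2 \beta / (n^2 - 1)$ and allow complex values with $|b| < \xi_0$.
Suppose that $| \sigma | \leq 2 V_0$ at some point of the disc.
Then $| \beta \sigma | \leq 1/12$, and either of the equations \eqref{hj} gives
\begin{align}
 | E^2 | \leq 2 V_0 \left( \frac{13}{12} \right)^2 < 4 V_0 \leq \frac{1}{\xi_0} ,
\end{align}
which contradicts $| \xi | \leq \xi_0$.
Hence $| V / \sigma | < 1/2$, and the square root in the equation \eqref{P} introduces no singularity.
In particular, $P$ is analytic in $b$ for $|b| < \xi_0$ on the circle $| \xi | = \xi_0$,
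and its Taylor series converges uniformly there.
Writing $P = K (\hat\omega \xi)^{-1} [ g (b / \xi)^2 - V \xi ]^{1/2}$ and using $| V \xi | \leq 1/4$,
we see that $\xi^{k+1} P_k$ is analytic on the whole disc.
Integration term by term then yields
\begin{align}
 \text{Im}\, R_\text{out} = \frac{1}{2i} \oint_{| \xi | = \xi_0} P \, d\rho \qquad ( |b| < \xi_0 ) .
\label{loop}
\end{align}
This justifies, for the equations \eqref{hj}, the use of an enlarged contour proposed in the reference \cite{Tao}.

Second, we shrink the contour for $0 < b < \xi_0$.
The only singularity of $P$ in the disc is the cut $0 \leq \xi \leq b$.
It is the segment $\rho_+ \leq \rho \leq \rho_c$, where the turning point $\rho_c$ is defined by
\begin{align}
 \hat\omega (\rho_c)^2 = \omega_c^2 F (\rho_c) .
\label{rhoc}
\end{align}
The end points give no contribution, since $P$ is bounded near $\rho_c$
and $P = O ( | \xi |^{\gamma - 1} )$ near $\rho_+$.
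The values of $P$ on the two sides of the cut are complex conjugate,
so the equation \eqref{loop} reduces to $\int_{\rho_+}^{\rho_c} \text{Im}\, P (\rho - i0) \, d\rho$.
The lower side in $\rho$ is the upper side in $x = b / \xi$.
On this side, the square of $\sqrt{F} P / K$ is $\sigma_* - V$, which lies in the upper half plane.
Since $\sqrt{F} P / K$ is continuous and is positive at $\rho_c$, it is the principal square root.
Thus we obtain the exact temperature
\begin{align}
 \frac{1}{T} = \frac{4}{\omega - e A_+} \int_{\rho_+}^{\rho_c} \frac{K}{\sqrt{F}} \,
 \text{Im} \sqrt{\sigma_* - V} \; d\rho .
\label{exactT}
\end{align}

Lastly, we remove the restriction to small $\beta$. We assume
\begin{align}
 \omega < \omega_c , \qquad V (\rho_c) < \sigma_c .
\label{domain}
\end{align}
The second condition says that the particle propagates just outside $\rho_c$, and it is automatic for $V = 0$.
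For any $E_0 > \omega$, the function $\hat\omega^2 - E_0^2 F$ is a polynomial of degree at most two in $1 / \rho$,
which is positive at the horizon and negative at infinity.
It therefore has exactly one zero outside the horizon, and this zero is simple.
It follows that $\rho_c$ exists and is unique, and that $d\xi / d\rho > 0$ on $[\rho_+, \rho_c]$.
Hence $\xi$ is a conformal coordinate on a thin complex neighborhood of this segment.
The function $1 - V / \sigma$ tends to $1$ at $\rho_+$, is positive at $\rho_c$,
and is either equal to $1$ or nonreal on the two sides of the segment.
By compactness, it avoids $(- \infty, 0]$ if the neighborhood is thin enough.
Then the second step can be reversed, and the integral in the equation \eqref{exactT}
equals $(2i)^{-1} \oint P d\rho$ along a loop surrounding the segment.
The loop can be kept fixed under a small change of $\beta$, so the integral is real analytic in $\beta$.
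Therefore the equation \eqref{exactT} is the unique analytic continuation of the series \eqref{prescription}
to any interval $0 < \beta < \beta_1$ on which the conditions \eqref{domain} hold.

We see that the poles of increasing order in the series \eqref{P} are the expansion of a branch cut.
In the shell $\rho_+ < \rho < \rho_c$ the local energy exceeds $\omega_c$, so that the branch \eqref{g} cannot propagate,
and $\text{Im}\, R_\text{out}$ is an ordinary barrier integral along the real axis.
Its integrand is positive and integrable.
Thus $0 < T < \infty$ for all these modes and all nonextremal black holes.
Moreover, $\partial_V \text{Im} \sqrt{\sigma_* - V} = - \text{Im} [ 1 / ( 2 \sqrt{\sigma_* - V} ) ] > 0$,
so $T$ decreases with increasing $m^2$, $\lambda$ and $L^2$.

As a check, we compute the first order.
From $g^2 = 1 + 2 \beta E^2 + O (\beta^2)$ we have
$P_1 = K \hat\omega^3 F^{-2} ( 1 - V F / \hat\omega^2 )^{-1/2}$.
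Taking the residue in the coordinate $F$, we find $T = T_\text{KK} (1 - \beta \Xi) + O (\beta^2)$ with
\begin{align}
 \Xi = \frac{V_+}{2} + \frac{w_1}{w_0} \hat\omega_+^2 + \frac{3 \rho_+}{\delta} e A_+ \hat\omega_+ .
\label{Xi}
\end{align}
With the equation \eqref{w01}, this reproduces the scalar correction $\Xi_s$ of the reference \cite{Matsuno}
for $\lambda = L = 0$, and its fermion correction $\Xi_f$ for $m = e = \lambda = 0$.

\subsection{Convergence and limits of the temperature}

We now consider massless neutral s-waves, $V = 0$ and $e = 0$, and put $x = \omega^2 / \omega_c^2 < 1$.
The integrand of the equation \eqref{exactT} is then $K \omega F^{-1} \text{Im}\, g (x / F + i0)$.
Substituting $F = x s$ and using the equations \eqref{w} and \eqref{mu}, we obtain
\begin{align}
 \frac{1}{T} = 4 \pi \int_0^1 w (x s) \, \mu (s) \, ds
 = \int_0^1 \frac{2 \pi}{\kappa (\rho_s)} \, \mu (s) \, ds , \qquad F (\rho_s) = x s .
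\label{average}
\end{align}
Thus $2 \pi T$ is a harmonic average of $\kappa$ over the forbidden shell,
with a weight which does not depend on the black hole.
An approximate rule of a similar kind, with an averaged flow gradient,
was found numerically for acoustic black holes by Finazzi and Parentani \cite{Finazzi}.

The perturbative expansion of the equation \eqref{average} is
\begin{align}
 \frac{1}{T} = 4 \pi \sum_{k=0}^\infty g_k w_k x^k , \qquad g_k = \int_0^1 s^k \mu (s) \, ds .
\label{series}
\end{align}
Since $\mu$ is a probability density which is positive on all of $(0,1)$, we have $g_k^{1/k} \to 1$.
Hence the series \eqref{series} and \eqref{w} have the same radius of convergence.
The expansion in $\beta$ converges for
\begin{align}
 \omega^2 < \omega_c^2 \min \left( 1 , \frac{M^2 - Q^2}{Q^2} \right) ,
\label{radius}
\end{align}
and diverges when the opposite strict inequality holds.
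For $|Q| > M / \sqrt{2}$, there are propagating modes for which the series diverges
while the equation \eqref{average} remains regular.

We examine four limits.
First, for the four-dimensional Schwarzschild black hole, $\rho_- = 0$ and $\rho_0 \to 0$,
we have $w / w_0 = (1 - F)^{-2}$ and $w_k / w_0 = k + 1$. Then
\begin{align}
 \frac{T_\text{KK}}{T} = \frac{d (x g)}{dx}
 = \frac{1}{2} \left[ \frac{n \sin (\chi / n)}{\sin \chi} + \frac{\cos (\chi / n)}{\cos \chi} \right] , \qquad
 \sin \chi = \frac{\omega}{\omega_c} .
\label{schw}
\end{align}
The two terms in the brackets are the inverses of the phase velocity $v_p$ and the group velocity $v_g$ at infinity.
The expansion is $1 + 2 \beta \omega^2 + (21/2) \beta^2 \omega^4 + \cdots$ for scalar particles
and $1 + 2 \beta \omega^2 + 9 \beta^2 \omega^4 + \cdots$ for fermions.

Second, for the five-dimensional Schwarzschild-Tangherlini black hole,
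$\rho_- = 0$ and $\rho_0 \to \infty$ with $\rho_+ \rho_0$ fixed, we have $w / w_0 = (1 - F)^{-3/2}$.
Its Taylor coefficients $(3/2)_k / k!$ cancel the lower parameter of the hypergeometric function \eqref{g}, and
\begin{align}
 \frac{T_\text{KK}}{T} =
 \begin{cases}
 {}_2F_1 \left( \frac{1}{4} , \frac{3}{4} ; 1 ; 8 \beta \omega^2 \right) & \text{(scalar particles)} , \\
 {}_2F_1 \left( \frac{1}{3} , \frac{2}{3} ; 1 ; \frac{27}{4} \beta \omega^2 \right) & \text{(fermions)} .
 \end{cases}
\label{tang}
\end{align}

Third, we let $\omega \to \omega_c$ for a fixed black hole and insert the equation \eqref{winf}
into the equation \eqref{average}.
The leading term gives $4 \pi (\rho_+ + \rho_-) \, d (x g) / dx$ by the equation \eqref{stieltjes},
and the remainder is bounded by a multiple of $g (1) < \infty$. Hence
\begin{align}
 \frac{1}{T} = \frac{4 \pi G_4 M}{v_g} + O (1) \qquad ( \omega \to \omega_c ) .
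\label{threshold}
\end{align}
The temperature of the mode vanishes together with its group velocity,
at an energy which is the same for all black holes.

Lastly, we take the extremal limit $\rho_- \to \rho_+$ with $\rho_+$, $\rho_0$ and $0 < x < 1$ fixed.
With $s = \epsilon z / x$, the equation \eqref{average} reads
\begin{align}
 \frac{T_\text{KK}}{T} = \left( \frac{\epsilon}{x} \right)^\gamma \int_0^{x / \epsilon}
 s^{1 - \gamma} \mu (s) \, \frac{\rho_s^2 K (\rho_s)}{\rho_+^2 K_+} \, \frac{z^{\gamma - 1} dz}{\sqrt{1 + z}} .
\end{align}
By the equation \eqref{mubound}, $s^{1 - \gamma} \mu$ is bounded and tends to $c_n$ at fixed $z$.
The next factor tends to $1$, and it is bounded because $\rho_+ \leq \rho_s \leq 2 \rho_+ / (1 - x)$.
Since $0 < \gamma < 1/2$, dominated convergence gives
\begin{align}
 T = \frac{T_\text{KK}}{c_n B \left( \gamma , \frac{1}{2n} \right)}
 \left( \frac{\omega^2}{\omega_c^2} \frac{Q^2}{M^2 - Q^2} \right)^\gamma \left[ 1 + o (1) \right] ,
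\label{extremal}
\end{align}
where $B$ is the Euler beta function.
As $T_\text{KK} \propto \delta$ and $\epsilon \propto \delta^2$,
we find $T \propto T_\text{KK}^{1/2}$ for scalar particles and $T \propto T_\text{KK}^{1/3}$ for fermions.
In the same limit the first-order expression $T_\text{KK} (1 - \beta \Xi)$ diverges as $1 / \delta$.
Thus the enhancement $T > T_\text{KK}$ found at large charge in the reference \cite{Matsuno} persists near extremality,
but the exact temperature still tends to zero.
The result is proportional to $\beta^\gamma$ and cannot be seen at any finite order.

\section{Tunneling with arbitrary higher-order corrections}
\label{sec:general}

\subsection{Derivation of exact Hawking temperature}

The wave equations behind the equations \eqref{hj} are themselves truncated in $\beta$,
and features such as the value of $\omega_c$ depend on the omitted terms.
We therefore look for statements which hold for every choice of these terms.
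Let the local radial momentum $p$ and the local energy $E$ of a massless neutral s-wave be related by
\begin{align}
 p = E \, h (\beta E^2) , \qquad h (z) = \sum_{k=0}^\infty h_k z^k , \qquad h_0 = 1 .
\label{h}
\end{align}
We assume only that, on some interval $0 \leq E \leq \Omega$,
the function $p (E)$ is real analytic and $dp / dE > 0$.
The coefficients $h_k$ may have either sign, and their series need not converge up to $\Omega$.
Every $h$ which is analytic at the origin admits such an $\Omega > 0$,
and $\Omega$ does not depend on the black hole.
The harmonic mean $u$ of $v_p = E / p$ and $v_g = dE / dp$ is positive on this interval, and for small $E$
\begin{align}
 \frac{1}{u (E)} = \frac{1}{2} \left( \frac{p}{E} + \frac{dp}{dE} \right)
 = \sum_{k=0}^\infty (k + 1) h_k (\beta E^2)^k .
\label{u}
\end{align}
The radial momentum is $P = K \omega F^{-1} h (\beta \omega^2 / F)$,
so the prescription \eqref{prescription} gives
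\begin{align}
 \frac{1}{T} = 4 \pi \sum_{k=0}^\infty h_k w_k (\beta \omega^2)^k .
\label{hseries}
\end{align}
This is the s-wave series of the reference \cite{Tao}, written for the metric \eqref{met}.

We sum it for the uncharged black hole.
With $\rho_- = 0$ and $a = \rho_0 / \rho_+ > 0$, we have
\begin{align}
 w (F) = \rho_+ \frac{\sqrt{1 + a (1 - F)}}{(1 - F)^2} .
\label{wvac}
\end{align}
We use two elementary integrals, valid for $q > 0$, $0 \leq z \leq 1$ and $F < 1$:
\begin{align}
 & \frac{\sqrt{1 + q} - 1}{q} = \frac{1}{\pi} \int_0^1 \sqrt{\frac{1 - z}{z}} \, \frac{dz}{1 + q z} ,
\\
 & \frac{1}{(1 - F) \left[ 1 + a z (1 - F) \right]} = \int_{a z / (1 + a z)}^1 \frac{dy}{(1 - y F)^2} .
\end{align}
We set $q = a (1 - F)$ in the first, multiply it by $a / (1 - F)$, insert the second
and exchange the order of the integrations. This gives
\begin{align}
 \frac{w (F)}{\rho_+} = \frac{1}{(1 - F)^2} + \int_0^1 \frac{N (y) \, dy}{(1 - y F)^2} ,
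\label{wrep}
\end{align}
with the nonnegative weight
\begin{align}
 N (y) = \frac{a}{\pi} \left[ \arcsin \sqrt{Z} + \sqrt{Z (1 - Z)} \right] , \qquad
 Z = \min \left( 1 , \frac{y}{a (1 - y)} \right) .
\label{N}
\end{align}
Expanding the equation \eqref{wrep} in $F$, we have
$w_k = (k + 1) \rho_+ [ 1 + \int_0^1 y^k N (y) dy ]$.
The factor $k + 1$ is the one which appears in the equation \eqref{u}.
Hence the series \eqref{hseries} converges absolutely for small $\beta \omega^2$, and its sum is
\begin{align}
 \frac{1}{T} = 4 \pi \rho_+ \left[ \frac{1}{u (\omega)} + \int_0^1 \frac{N (y) \, dy}{u (\omega \sqrt{y})} \right] .
\label{generalT}
\end{align}
Since $1 / u$ is an analytic function of $E^2$ on a complex neighborhood of $[0, \Omega^2]$,
the right hand side is analytic in $\omega^2$ on this interval.
It is therefore the unique continuation of the series to all $0 < \omega \leq \Omega$.

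In the four-dimensional limit $a \to 0$, the weight $N \leq a / 2$ disappears and
\begin{align}
 T = \frac{1}{8 \pi G_4 M} \, \frac{2 v_p v_g}{v_p + v_g} ,
\label{harmonic}
\end{align}
which extends the equation \eqref{schw} to any dispersion relation \eqref{h}.
This may be compared with the result of Sch\"utzhold and Unruh \cite{Schutzhold},
who found a temperature proportional to the product $v_p v_g$ for dispersion in the freely falling frame.
For $a > 0$, the extra dimension mixes in the velocities at all energies below $\omega$.
The dispersion relation above $\omega$ never enters, although the local energy diverges at the horizon.

Setting $F = 0$ in the equation \eqref{wrep}, we find
$4 \pi \rho_+ [ 1 + \int_0^1 N dy ] = 1 / T_\text{KK}$.
Thus $T_\text{KK} / T$ is an average of $1 / u$ with a probability measure, and we obtain
\begin{align}
 \min_{0 \leq E \leq \omega} u (E) \; \leq \; \frac{T}{T_\text{KK}} \; \leq \; \max_{0 \leq E \leq \omega} u (E)
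 \qquad ( 0 < \omega \leq \Omega ) .
\label{bound}
\end{align}
Both bounds are positive and are independent of $M$ and $r_\infty$.

\subsection{Evaporation of black holes}

We apply these results to the uncharged black hole.
In the reference \cite{Matsuno}, the energy is replaced by
$\omega = 1 / (2 \rho_+) = m_p^2 / (4M)$ in the first-order scalar temperature.
The resulting function of $M$ has a maximum at a mass $M_\text{cr}$ and a zero at a smaller mass $M_\text{rm}$,
and the range between them is interpreted as a stable phase.
By the equations \eqref{w01} and \eqref{Xi}, the zero lies at
\begin{align}
 \beta \omega^2 = \frac{w_0}{w_1} = \frac{2 (1 + a)}{4 + 3a} \geq \frac{1}{2} .
\end{align}
With $\zeta = \sqrt{36 + 30 r_\infty^2 / \beta}$, the expression for $M_\text{cr}$ given there is equivalent to
\begin{align}
 \beta \omega^2 = \frac{\beta_0 m_p^2}{16 M_\text{cr}^2} = \frac{2 (\zeta + 9)}{15 (\zeta + 6)} > \frac{2}{15} .
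\end{align}
Both values exceed $\beta \omega_c^2 = 1/8$.
Hence, for every $r_\infty$, the whole range $M_\text{rm} \leq M \leq M_\text{cr}$
lies outside the domain \eqref{radius}, at energies for which the scalar equation \eqref{hj}
has no real momentum at infinity.
The zero of the first-order fermion temperature is also outside the domain of convergence, since $1/2 > 4/27$.

If we make the same replacement in the exact temperature, it vanishes at $\omega = \omega_c$
by the equation \eqref{threshold}.
This corresponds to $M = m_p \sqrt{\beta_0 / 2}$ for scalar particles
and $M = 3 m_p \sqrt{3 \beta_0} / 8$ for fermions, independently of $r_\infty$.
However, this zero only means that the selected mode has reached the end of the spectrum.
All s-waves of lower energy retain a nonzero temperature.
For example, $u$ is decreasing for the equations \eqref{hj} because all $g_k$ are positive,
and the equations \eqref{schw} and \eqref{bound} give
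\begin{align}
 \frac{2 \sqrt{3}}{5} \, T_\text{KK} \leq T \leq T_\text{KK}
 \qquad \text{for} \quad \omega \leq \frac{\sqrt{3}}{2} \omega_c
\end{align}
for scalar particles, at every $M$ and $r_\infty$.

For the equations \eqref{hj}, the temperature of a given mode also has no maximum as a function of the mass.
To see this, we write the equation \eqref{wvac} as
\begin{align}
 w (F) = \frac{\sqrt{F \rho_+^2 + (1 - F) \rho_+ (\rho_+ + \rho_0)}}{(1 - F)^2} , \qquad
 \rho_+ + \rho_0 = \frac{\rho_+ + \sqrt{\rho_+^2 + r_\infty^2}}{2} .
\end{align}
At fixed $r_\infty$ and $0 \leq F < 1$, this is strictly increasing in $\rho_+ = 2 G_4 M$.
By the equation \eqref{average}, the temperature of every s-wave with $\omega < \omega_c$
rises monotonically as the black hole loses mass.

We finally return to the general relation \eqref{h}, and let $u_0 > 0$ be the minimum of $u$ on $[0, \Omega]$.
Detailed balance gives the occupation number $1 / (e^{\omega / T} \mp 1)$,
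with the upper sign for bosons \cite{Page,Tao}.
By the bound \eqref{bound}, the power $\mathcal{L}$ emitted in the s-wave satisfies
\begin{align}
 \mathcal{L} \geq \frac{1}{2 \pi} \int_0^\Omega
 \frac{\mathcal{G} (\omega) \, \omega \, d\omega}{\exp \left[ \omega / (u_0 T_\text{KK}) \right] \mp 1} ,
\end{align}
where $\mathcal{G}$ is the greybody factor, which we do not compute.
The right hand side is positive at every $M > 0$ unless $\mathcal{G}$ vanishes almost everywhere in the band.
Likewise, with the effective area used in the reference \cite{Matsuno}, the sparsity \cite{Gray} of these modes is
\begin{align}
 \eta = \frac{64 \pi^3}{27} \left( \frac{T_\text{KK}}{T} \right)^2 \leq \frac{64 \pi^3}{27 u_0^2} ,
\end{align}
so it is bounded during the whole evaporation.
Thus no choice of the coefficients $h_k$ makes the tunneling rate shut off at a nonzero mass.
For deformations of the form \eqref{h}, this excludes the possibility raised in the reference \cite{Mu}
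that higher-order corrections to the tunneling rate produce a remnant.

\section{Summary and discussion}
\label{sec:summary}

We have summed the corrections of the generalized uncertainty principle to the tunneling rate
from the charged static squashed Kaluza-Klein black hole.
The sum is the barrier integral \eqref{exactT}, which applies to massive charged particles with angular momenta.
For massless neutral s-waves, it is a harmonic average of the redshifted acceleration over the barrier.
This form gives the exact domain of convergence, closed expressions in the four and five-dimensional limits,
and a fractional power law near extremality.

For the uncharged black hole, we have also summed the s-wave series
for any analytic dispersion relation of the form \eqref{h}.
The deformation multiplies the Hawking temperature by a factor which is bounded above and below
in terms of the phase and group velocities alone.
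The zero of the temperature and the divergence of the sparsity at a finite mass
are therefore consequences of the first-order truncation and of tying the particle energy to the horizon radius.

The scope of these results is limited in three ways.
First, the cutoff $\omega_c$ and the exponents in the equation \eqref{extremal} belong to the equations \eqref{hj},
and we have established the model independent bound \eqref{bound} only for $Q = 0$.
Second, we have taken the prescription \eqref{prescription} as the definition of the emission rate,
as the earlier works do.
We have not derived it from a quantum field theory with a specified state,
which is a separate problem because the static frame is singular at the horizon.
Lastly, the background is fixed, which is not expected to be a good approximation near the Planck mass.
Our results do not exclude remnants due to backreaction or to quantum corrections of the metric
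\cite{Bonanno,Nicolini}.
They show that a remnant of the uncharged squashed Kaluza-Klein black hole would need an ingredient
beyond the deformed tunneling rate considered here.

\end{document}
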